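\documentclass[prd,aps]{revtex4}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\mc}{\mathcal}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\dg}{\dagger}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Zero modes and electric dipole moment of instantons\\ in a magnetic field of arbitrary strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quark in an instanton field acquires an electric dipole moment when a magnetic field is applied. Analytic treatments have either replaced the instanton by a constant field or expanded in the magnetic field. We remove both approximations, for every ${\rm SU}(N_c)$ instanton of charge $k$ on ${\bf R}^4$ and every constant magnetic field $B\neq0$. We construct all decaying solutions of the Dirac equation. There are exactly $k$, and the number that are normalizable is $k$ minus the rank of an explicit matrix of ADHM data. In particular, the 't~Hooft zero mode is not normalizable for any $B\neq 0$. We then obtain the integrated dipole moment at small quark mass $m$, to all orders in $1/\ln m$. For a single instanton, and for generic multi-instantons, $m$ times this moment tends to $k\,{\rm sgn}B$, however weak the field. For a small instanton of size $\rho$ it follows the crossover $\xi/(1+\xi)$, with $\xi\simeq B\rho^2\ln(1/m\rho)$.
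\end{abstract}

\maketitle

\section{Introduction}

A gluon field with topological charge selects the chirality of light quarks, and a magnetic field selects their spin. Together they produce the chiral magnetic effect \cite{cme} and its spin analogue, an electric dipole density $\sigma^E_3=\br{\bar\psi\Sigma_{34}\psi}$ along the field, which has been observed on the lattice \cite{buividovich,bali}. The basic example is an instanton \cite{bpst,thooft} in a constant magnetic field $B$.

Ba\c sar, Dunne and Kharzeev \cite{bdk} studied this example by modeling a large instanton as a constant, color-diagonal, self-dual field of strength $F$. For $B\gg F$ they found a density $BF/2\pi^2$ of zero modes, and $m\sigma_3^E=F^2/2\pi^2$, which is the topological charge density. Their discussion of small instantons was qualitative. Bali {\it et al.} \cite{bali} extended the constant field calculation of the dipole moment to other orientations and to $B<F$, where it is reduced by a factor $B/F$. For the true instanton, the zero mode has been computed to first order in $B$ \cite{kms,ioffe}. The correction grows at large distance, and its spin polarization requires an infrared cutoff \cite{ioffe}.

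In this paper we keep the exact instanton field, with any charge $k$ and any number of colors, and we treat $B$ to all orders. There are two main results. The first is the zero mode count (\ref{count}), which does not depend on the strength of the field and vanishes for a single instanton. The second is formula (\ref{main}) for the integrated dipole moment of a light quark. It shows that the topological value found in \cite{bdk} at strong field is generically the exact chiral limit at {\it every} $B\neq0$. It also identifies the exceptional instantons and gives all logarithmic mass corrections. In Section \ref{single} we evaluate it for large and small instantons.

We use the standard holomorphic form of the ADHM construction and of the Dirac operator \cite{adhm,donaldson,dk}. The physical mechanism combines dimensional reduction in a magnetic field \cite{gms} with a threshold effect that is known for two-dimensional fermions at integer flux \cite{ac,kiskis,kovarik}.

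\section{General formalism}

We adopt the Euclidean conventions of \cite{bdk}:
\begin{equation}
\slashed{\mc D}=\begin{pmatrix}0&D\\-D^\dg&0\end{pmatrix},\qquad
D=\mc D_4-i\vec\sigma\cdot\vec{\mc D},\qquad
\Sigma_{34}=\begin{pmatrix}-\sigma_3&0\\0&\sigma_3\end{pmatrix}.
\end{equation}
Here $\mc D_\mu=\partial_\mu-iA_\mu-ia_\mu$, where $A_\mu$ is a self-dual ${\rm SU}(N_c)$ field of charge $k\geq1$ in the defining representation, and $a_\mu=\frac B2(-x_2,x_1,0,0)$ with $B>0$. A rotation by $\pi$ about the $x_1$ axis reverses $B$, and a reflection of $x_4$ reverses $k$. Each also reverses $\Sigma_{34}$, so the other signs need no separate treatment. The operator $D$ acts on negative chirality spinors $v=(v_\up,v_\dn)$.

The transverse and longitudinal planes have complex coordinates
\begin{equation}
z=x_1+ix_2,\qquad w=x_3-ix_4 .
\end{equation}
We fix a unit of length and write $\br x=(1+|x|^2)^{1/2}$. The $L^2$ norm is $\|\cdot\|$, and $L^2_s$ is the space with norm $\|u\|_s=\|\br w^s u\|$. Constants $C$, and those implied by $O(\cdot)$, may depend on the instanton and on $B$, but never on $m$. Every estimate in Sections II--IV is direct, and for $B\leq1$ its constant is bounded by a fixed power of $1/B$. We will need this for small instantons.

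\subsection{Magnetic field background}

Define
\begin{equation}
\delta_1=2\partial_{\bar z}+\tfrac12Bz,\qquad \delta_2=2\partial_{\bar w},\qquad g=e^{-B|z|^2/4}.
\end{equation}
Then $[\delta_1,\delta_1^\dg]=2B$. The lowest Landau level, $\ker\delta_1$, has an orthonormal basis $\varphi_n\propto z^ng$, with $z\varphi_n=\sqrt{2(n+1)/B}\,\varphi_{n+1}$. Let $p$ be the projector onto it, and let $L=(\delta_1\delta_1^\dg)^{-1}\delta_1$, whose norm is $(2B)^{-1/2}$. The oscillator algebra gives
\begin{equation}
L\delta_1^\dg=1,\quad \delta_1^\dg L=1-p,\quad p\,\delta_1^\dg=Lp=0,\quad p\bar z=p\bar zp,\quad L\bar zp=p/B .
\label{osc}
\end{equation}
These identities also hold on tempered distributions.

In the longitudinal plane, $\delta_2^\dg$ is inverted by the Cauchy transform,
\begin{equation}
\mc Cu(w)=-\frac1{2\pi}\int\frac{u(w')\,d^2w'}{\bar w-\bar w'},\qquad
\mc C(\bar wu)=\bar w\,\mc Cu+\frac1{2\pi}\int u\,d^2w .
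\label{cauchy}
\end{equation}
The kernel $|w|^{-1/2}|w-w'|^{-1}|w'|^{-1/2}$ is bounded on $L^2({\bf R}^2)$ \cite{sw}, so $\|\mc Cu\|_{-1/2}\leq C\|u\|_{1/2}$. A function in $L^2_{-1/2}$ that is holomorphic or antiholomorphic in $w$ vanishes. Hence $u=\mc C\delta_2^\dg u$ whenever $u\in L^2_{-1/2}$ and $\delta_2^\dg u\in L^2_{1/2}$.

\subsection{Instanton background}

Every instanton comes from $k\times k$ matrices $Z,W$, a $k\times N_c$ matrix $I$ and an $N_c\times k$ matrix $J$, such that \cite{adhm,donaldson}
\begin{equation}
[Z,W]+IJ=0,\qquad [Z,Z^\dg]+[W,W^\dg]+II^\dg-J^\dg J=0 .
\end{equation}
Let $e_1,e_2,e_3$ be the inclusions of the three summands in ${\bf C}^k\oplus{\bf C}^k\oplus{\bf C}^{N_c}$, and set
\begin{equation}
\alpha=e_1(Z-z)+e_2(W-w)+e_3J,\qquad
\beta=(w-W)e_1^\dg+(Z-z)e_2^\dg+Ie_3^\dg .
\end{equation}
Then $\beta\alpha=0$, and $\alpha^\dg\alpha=\beta\beta^\dg\equiv f^{-1}$ is required to be invertible everywhere. The color space at $x$ is the range of the projector
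\begin{equation}
P=1-\alpha f\alpha^\dg-\beta^\dg f\beta ,
\end{equation}
and the instanton covariant derivative is $P\partial_\mu$. Using $P\alpha=P\beta^\dg=0$ we have
\begin{equation}
f=O(\br x^{-2}),\qquad Pe_1,\ Pe_2,\ (1-P)e_3=O(\br x^{-1}),\qquad F_{\mu\nu}=O(\br x^{-4}),
\label{decay}
\end{equation}
and each derivative gains one power. At $B=0$ the $k$ zero modes are the columns of \cite{osborn}
\begin{equation}
\Psi=\frac1\pi\,(Pe_1f,\,-Pe_2f)=O(\br x^{-3}).
\end{equation}

\subsection{Combined background}

With both fields present, put $\nabla_j=P\delta_j$, so that $\nabla_1=\mc D_1+i\mc D_2$ and $\nabla_2=\mc D_3-i\mc D_4$. Self-duality gives $[\nabla_1,\nabla_2]=0$, and the magnetic field does not enter this commutator. The Dirac operator therefore keeps its holomorphic form:
\begin{equation}
Dv=(i\,d_0^\dg v,\,-i\,d_1v),\qquad d_0u=(\nabla_2u,\nabla_1u),\qquad d_1v=\nabla_1v_\up-\nabla_2v_\dn,\qquad d_1d_0=0 .
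\end{equation}
With $H=-\mc D_\mu^2$ we have $d_0^\dg d_0=H-B$ and $d_1d_1^\dg=H+B$, and
\begin{equation}
h_+\equiv DD^\dg=H-B\sigma_3,\qquad h_-\equiv D^\dg D=h_++U .
\end{equation}
The spin coupling $U=-\epsilon_{ijl}F_{ij}\sigma_l$ is $O(\br x^{-4})$ and traceless in color.

Since $H+B\geq2B$, the Green function
\begin{equation}
G=(H+B)^{-1}
\end{equation}
has short range. To make this precise we use the method of \cite{ct}. For the weight $\varrho=(1+s^2/B+|w|^2)^{s/2}$ we have $|\partial\ln\varrho|^2\leq B/4$, so
\begin{equation}
{\rm Re}\,\br{\varrho u,\varrho(H+B)u}\geq\|\mc D(\varrho u)\|^2+\tfrac34B\|\varrho u\|^2 .
\end{equation}
Thus $G$, $\mc D_\mu G$, $G\mc D_\mu$ and $\mc D_\mu G\mc D_\nu$ are bounded on every $L^2_s$. Inserting a cutoff shows that $(H+B)u=0$ has no nonzero solution in any $L^2_s$.

The operators $\delta_j$ commute with $\alpha,\beta$, and the $\delta_j^\dg$ commute with $\alpha^\dg,\beta^\dg$. For any ${\bf C}^{2k+N_c}$-valued function $\zeta$, the decomposition $\zeta=P\zeta+\alpha f\alpha^\dg\zeta+\beta^\dg f\beta\zeta$ therefore gives
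\begin{gather}
\beta\zeta=0\ \Rightarrow\ \nabla_jP\zeta=P\delta_j\zeta,\qquad
\alpha^\dg\zeta=0\ \Rightarrow\ \nabla_j^\dg P\zeta=P\delta_j^\dg\zeta, \label{rule1}\\
P(\delta_1^\dg\zeta,-\delta_2^\dg\zeta)=d_1^\dg P\zeta+2\pi\Psi\,\alpha^\dg\zeta . \label{rule2}
\end{gather}
For a spinor $v=Pv$ we also have
\begin{equation}
\delta_2^\dg v_\up+\delta_1^\dg v_\dn=d_0^\dg v+\beta^\dg\chi,\qquad \chi\equiv2\pi\Psi^\dg v ,
\label{rule3}
\end{equation}
as one checks by applying $P$, $\alpha^\dg$ and $\beta$ to both sides.

\section{Zero modes}

\subsection{Construction}

For $\eta\in{\bf C}^k$ consider the lowest Landau level function
\begin{equation}
\phi_\eta=g\,e^{BzZ^\dg/2}\eta,\qquad \delta_j\phi_\eta=0,\qquad \delta_1^\dg\phi_\eta=B(\bar z-Z^\dg)\phi_\eta ,
\end{equation}
and the spinor
\begin{equation}
\omega_\eta=\Psi\phi_\eta+\frac B{2\pi}\,(Pe_1\phi_\eta,\,0).
\label{omega}
\end{equation}
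This solves half of the Dirac equation. Indeed, by (\ref{rule2}), $2\pi\omega_\eta=P\Omega$ with
\begin{equation}
\Omega=\big(\delta_1^\dg(\alpha f\phi_\eta)+Be_1\phi_\eta,\ -\delta_2^\dg(\alpha f\phi_\eta)\big).
\end{equation}
We have $\alpha^\dg\Omega=0$ and $\delta_2^\dg\Omega_\up+\delta_1^\dg\Omega_\dn=0$, so (\ref{rule1}) gives $d_0^\dg\omega_\eta=0$.

For the other half, let $\phi$ be any ${\bf C}^k$-valued function with $\delta_j\phi=0$, and put $\zeta=\beta^\dg f\phi$. Then $2\pi\Psi\phi=P(\delta_2\zeta,\delta_1\zeta)$ and $\beta\delta_j\zeta=0$, so (\ref{rule1}) gives $d_1(\Psi\phi)=0$. Only the second term of (\ref{omega}) contributes to $d_1\omega_\eta$:
\begin{equation}
j_\eta\equiv d_1\omega_\eta=\frac B\pi\,Pe_2f\,(w-W)\phi_\eta .
\end{equation}
Since $d_0^\dg d_1^\dg=0$ and $d_1d_1^\dg G=1$, we obtain the exact solutions
\begin{equation}
v_\eta=\omega_\eta-d_1^\dg Gj_\eta,\qquad Dv_\eta=0 .
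\label{sol}
\end{equation}
We write $v_\eta=V\eta$.

The label $\eta$ is recovered from an overlap that is bounded on $L^2_{-1/2}$:
\begin{equation}
\ell(v)\equiv\int d^4x\,g\,\Psi^\dg v,\qquad \ell(v_\eta)=\eta .
\label{ell}
\end{equation}
To check this, note that $d_1(g\Psi)=0$, so $\ell(v_\eta)=\ell(\omega_\eta)$. Inserting $2\pi\omega_\eta=\Omega-\beta^\dg f\beta\Omega$ in (\ref{rule3}) gives
\begin{equation}
4\pi^2\Psi^\dg\omega_\eta=2\partial_w(f\beta\Omega_\up)-\delta_1^\dg(f\beta\Omega_\dn).
\end{equation}
The last term is orthogonal to $g$. At large $w$ we have $f\beta\Omega_\up=f(w-W)(2f+B)\phi_\eta\sim B\phi_\eta/\bar w$, so the first term integrates over $w$ to $2\pi B\phi_\eta$. Since $\int d^2z\,g\phi_\eta=2\pi\eta/B$, (\ref{ell}) follows.

\subsection{Behavior at infinity}

The identity $P\beta^\dg=0$ and (\ref{decay}) give
\begin{equation}
\bar w\,Pe_1=Pe_1W^\dg-Pe_2(Z^\dg-\bar z)-Pe_3I^\dg=-e_3I^\dg+O(\br z/\br x).
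\label{Pe1}
\end{equation}
Also $|j_\eta|\leq C\br w^{-2}|\phi_\eta|$, so $j_\eta$ and $d_1^\dg Gj_\eta$ lie in $L^2_{3/4}$. Therefore
\begin{equation}
v_\eta=-\frac B{2\pi\bar w}\,(e_3I^\dg\phi_\eta,\,0)\,{\bf 1}_{|w|>1}+\tilde v_\eta,\qquad \|\tilde v_\eta\|_{3/4}\leq C|\eta| .
\label{tail}
\end{equation}
The tail has spin up and lies in the lowest Landau level. Expanding $\phi_\eta$ in the $\varphi_n$, we find
\begin{equation}
\int d^2z\,V^\dg V=\frac{\mc T}{2\pi|w|^2}\,{\bf 1}_{|w|>1}+r(w),\qquad
\mc T=B\sum_{n=0}^\infty\frac{(B/2)^n}{n!}\,Z^nII^\dg Z^{\dg n},
\label{gram}
\end{equation}
where $\int d^2w\,\br w^{1/2}|r|\leq C$ by the Cauchy--Schwarz inequality. We may thus define two finite $k\times k$ matrices,
\begin{equation}
\mc N_0=\int d^2w\,r=\lim_{R\to\infty}\Big[\int_{|w|<R}d^4x\,V^\dg V-\mc T\ln R\Big],\qquad
\mc N_\dn=\int d^4x\,V_\dn^\dg V_\dn .
\label{norms}
\end{equation}

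We will also need a differentiated form of (\ref{tail}). With $\mc D_r=x_3\mc D_3+x_4\mc D_4$,
\begin{equation}
\|(1+\mc D_r)v_\eta\|_{1/2}+\|\mc D_{3}v_\eta\|+\|\mc D_{4}v_\eta\|\leq C|\eta| .
\label{dtail}
\end{equation}
For the term $\omega_\eta$ this follows by differentiating (\ref{Pe1}), since $1/\bar w$ is homogeneous of degree $-1$. For the other term take $a=3,4$ and write
$(H+B)\mc D_aGj_\eta=\mc D_aj_\eta+[H,\mc D_a]Gj_\eta$.
The commutator contains only the instanton field strength and its derivative, so the right side lies in $L^2_{3/2}$. Hence so do $\mc D_\mu\mc D_aGj_\eta$ and $\mc D_ad_1^\dg Gj_\eta$, which proves (\ref{dtail}).

\subsection{Completeness}

We now prove that every $v\in L^2_{-1/2}$ with $Dv\in L^2_{1/2}$ satisfies
\begin{equation}
\|v-V\ell(v)\|_{-1/2}\leq C\,\|Dv\|_{1/2}.
\label{apriori}
\end{equation}
This shows that (\ref{sol}) gives all negative chirality solutions in $L^2_{-1/2}$, and it will also control the near-zero modes. Subtracting $V\ell(v)$, we may assume $\ell(v)=0$. Put $y=d_0^\dg v$ and $\chi=2\pi\Psi^\dg v$. By (\ref{decay}), $e_2^\dg v\in L^2_{1/2}$, while $e_2^\dg y$ and $\br x\chi$ lie in $L^2_{3/2}$. The following lowest Landau level functions of $z$ are then well defined:
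\begin{equation}
Y=\frac1{2\pi}\int d^2w\,p\chi,\qquad S=\frac1{2\pi}\int d^2w\,p\,e_2^\dg y,\qquad \|S\|_{L^2(d^2z)}\leq C\|y\|_{1/2}.
\end{equation}

We first bound $Y$. Apply $p\,e_2^\dg$ to (\ref{rule3}) and integrate over $w$. The left side gives zero, because a cutoff at $|w|\sim R$ leaves an error $O(R^{-1/2})$. We obtain $p\bar zY=Z^\dg Y+S$, or in the basis $\varphi_n$,
\begin{equation}
\sqrt{2(n+1)/B}\;Y_{n+1}=Z^\dg Y_n+S_n,\qquad Y_0\propto\ell(v)=0 .
\end{equation}
Thus $Y=\sum_{n\geq0}Q^{n+1}Z^{\dg n}S$, where $Q\varphi_n=\sqrt{B/(2n+2)}\,\varphi_{n+1}$. Since $\|Q^n\|=(B/2)^{n/2}/\sqrt{n!}$, the series converges and $\|Y\|_{L^2(d^2z)}\leq C\|y\|_{1/2}$.

Next we solve (\ref{rule3}) for $v$. Define
\begin{equation}
\tau=(\mc Cp\chi,\ L\chi),\qquad q=(\mc Cpy+e_1Y,\ Ly),\qquad v'=v-q-\beta^\dg\tau .
\end{equation}
By (\ref{osc}) and (\ref{rule3}), $\delta_2^\dg v'_\up+\delta_1^\dg v'_\dn=0$. Projecting (\ref{rule3}) with $p$ and using (\ref{cauchy}),
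\begin{equation}
pv_\up=\mc Cp(y+\beta^\dg\chi)=\mc Cpy+p\beta^\dg\tau_\up+e_1Y ,
\end{equation}
which says that $pv'_\up=0$. These two facts imply
\begin{equation}
v'=(\delta_1^\dg\zeta,-\delta_2^\dg\zeta),\qquad \zeta=Lv'_\up=Lv_\up+e_2\tau_\up/B\in L^2_{-1/2}.
\end{equation}
Moreover $\alpha^\dg\zeta=L\alpha^\dg v'_\up=-L\alpha^\dg q_\up=e_1^\dg q_\up/B$, again by (\ref{osc}). Applying (\ref{rule2}) to $v=Pq+Pv'$ gives
\begin{equation}
v=\tilde q+d_1^\dg P\zeta,\qquad \tilde q=Pq+\frac{2\pi}B\,\Psi\,e_1^\dg q_\up .
\end{equation}
In $\tilde q$ the function $Y$ is multiplied by $Pe_1$ or by $\Psi$, both of which decay, so $\|\tilde q\|_{-1/2}\leq C\|y\|_{1/2}$. Finally, $(H+B)P\zeta=d_1(v-\tilde q)$, and therefore
\begin{equation}
v=\tilde q-d_1^\dg Gd_1\tilde q+d_1^\dg Gd_1v .
\end{equation}
The weighted bounds on $G$ now give (\ref{apriori}).

There are no positive chirality solutions in $L^2_{-1/2}$. If $D^\dg u=0$, then $(H+B)u_\dn=0$, so $u_\dn=0$ and $\nabla_2u_\up=0$. Hence $\delta_2u_\up$ lies in the range of $\alpha$. For $z$ outside the spectrum of $Z$, the map $e_3^\dg-J(Z-z)^{-1}e_1^\dg$ annihilates that range. It therefore sends $u_\up$ to a holomorphic function of $w$, which must vanish. It follows that $u_\up-\alpha(Z-z)^{-1}e_1^\dg u_\up$ lies in the range of $e_2$. It also lies in $\ker\beta$, and $\beta e_2=Z-z$, so it is zero. Applying $P$ gives $u_\up=0$.

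Exchanging $\alpha\leftrightarrow\beta^\dg$ and $e_1\leftrightarrow e_2$ in this argument shows that $\nabla_2^\dg$ is also injective on $L^2_{-1/2}$. A solution of $Dv=0$ with $v_\dn=0$ therefore vanishes, and so $\mc N_\dn>0$.

\subsection{Counting and physical picture}

By (\ref{tail}), $v_\eta$ is normalizable exactly when $I^\dg Z^{\dg n}\eta=0$ for all $n$, that is, when $\mc T\eta=0$. By the Cayley--Hamilton theorem it suffices to take $n<k$.

To summarize: for every instanton and every $B>0$, the Dirac equation has exactly $k$ independent solutions in $L^2_{-1/2}$, given by (\ref{sol}). The numbers of normalizable zero modes of the two chiralities are
\begin{equation}
\boxed{\ N_+=0,\qquad N_-=k-{\rm rank}\,\big(I,\ ZI,\ \dots,\ Z^{k-1}I\big).\ }
\label{count}
\end{equation}
The matrix in (\ref{count}) is known in control theory as the Kalman matrix of the pair $(Z,I)$ \cite{kalman}.

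For $k=1$ we have $II^\dg=\rho^2$, so there is no normalizable zero mode. For a 't~Hooft multi-instanton with distinct centers $(z_i,w_i)$ and sizes $\rho_i$, the data are $Z={\rm diag}(z_i)$, $W={\rm diag}(w_i)$, $I_{ia}=\rho_i\delta_{a1}$ and $J_{ai}=\rho_i\delta_{a2}$. The rank is then the number of distinct $z_i$, and every value $0\leq N_-\leq k-1$ occurs. Since the framed moduli space is a connected real-analytic manifold \cite{donaldson,ny}, this example also shows that $N_-=0$ on an open dense set of instantons.

Far along the field, a light quark behaves as a collection of two-dimensional fermions, one for each color and each orbital $\varphi_n$. The instanton is a source for these fermions, with amplitudes proportional to $I^\dg Z^{\dg n}\eta$. A two-dimensional propagator falls as $1/|w|$, so the norm diverges logarithmically unless all the amplitudes cancel. A Gaussian transverse profile with a longitudinal power law was anticipated in \cite{bdk}. The power turns out to be the borderline one, as for the last Aharonov--Casher state at integer flux \cite{ac,kiskis}. The growth of $N_++N_-$ with $B$, which is exact for the constant field on the torus \cite{bdk}, does not occur for instantons on ${\bf R}^4$.

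\section{Electric dipole moment}

As in \cite{bdk}, the dipole density is $\sigma_3^E(x)=\tr\,[\Sigma_{34}(\slashed{\mc D}+m)^{-1}(x,x)]$. We define it by the proper time representation, with $\mc K^\pm_t=e^{-th_\pm}$, and study
\begin{equation}
\mu_E(m)\equiv m\int d^4x\,\sigma_3^E(x)=m^2\int d^4x\int_0^\infty dt\,e^{-m^2t}\,\tr\sigma_3(\mc K^-_t-\mc K^+_t)(x,x)
\label{mu}
\end{equation}
for $0<m\leq1/2$. We write $\sigma_3=1-2\Pi_\dn$, with $\Pi_\dn$ the spin down projector. The first term will be fixed by the anomaly and the second by the solutions (\ref{sol}).

\subsection{Convergence and the anomaly}

Let $\mc K_t^0$ be the heat kernel of the magnetic field alone. Let $\Gamma_t(x)=(\pi ct)^{-2}e^{-x^2/ct}$, where the constant $c$, like the exponent $N$ below, may increase from line to line. All three kernels obey
\begin{equation}
|\mc D^n\mc K_t(x,x')|\leq C(1+t)^N\,t^{-n/2}\,\Gamma_t(x-x'),\qquad n=0,1 .
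\label{gauss}
\end{equation}
For $t\leq1$ this follows from Kato's inequality and interior parabolic estimates, since the field strength and its derivatives are bounded. For $t\geq1$, factor $e^{-th}=e^{-h/2}e^{-(t-1)h}e^{-h/2}$ and use Davies' bound $\|e^{\lambda\cdot x}e^{-th}e^{-\lambda\cdot x}\|\leq e^{\lambda^2t}$ \cite{davies}, which holds because $h\geq0$. Optimizing over $\lambda$ gives (\ref{gauss}).

Fix $x$, put $\varepsilon=\br x^{-4}$, and use the Fock--Schwinger gauge centered at $x$ for the instanton. At a point $x'$, each of $|A|/|x'-x|$, $|\partial A|$ and $|U|$ is at most $C\varepsilon\br{x'-x}^N$. Duhamel's formula and (\ref{gauss}) give
\begin{equation}
|\mc D^n(\mc K^\pm_t-\mc K^0_t)(x,x')|\leq C\varepsilon\,(1+t)^N\,t^{1-n/2}\,\Gamma_t(x-x'),\qquad n=0,1 .
\label{compare}
\end{equation}
With $*$ denoting convolution in $t$, we also have
\begin{equation}
\mc K^--\mc K^+=-\mc K^+*U\mc K^++\mc K^+*U\mc K^-*U\mc K^+ .
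\label{duhamel}
\end{equation}
At $(x,x)$ the last term is at most $C\varepsilon^2(1+t)^Nt^2\Gamma_t(0)$. In the first term, the color trace vanishes if both factors $\mc K^+$ are replaced by $\mc K^0$, and by (\ref{compare}) the error of this replacement obeys the same bound. Thus, for any spin matrix $\mathsf s$,
\begin{equation}
|\tr\mathsf s\,(\mc K^-_t-\mc K^+_t)(x,x)|\leq C(1+t)^N\br x^{-8}.
\label{dom}
\end{equation}
In particular (\ref{mu}) converges absolutely and needs no subtraction.

For $\mathsf s=1$ we follow the usual anomaly argument \cite{bcl}, based on
\begin{equation}
2\,\partial_t\tr\gamma_5e^{t\slashed{\mc D}^2}(x,x)=\partial_\mu\tr\gamma_5\gamma_\mu(\slashed{\mc D}e^{t\slashed{\mc D}^2})(x,x).
\end{equation}
By (\ref{compare}), the current on the right differs by $O(|x|^{-4})$ from its constant value in the pure magnetic field. Its flux at infinity therefore vanishes, and $\int d^4x\,\tr(\mc K_t^--\mc K_t^+)$ is independent of $t$. As $t\to0$ the integrand tends to $\tr U^2/32\pi^2$, the topological charge density. By (\ref{dom}) the integral equals $k$, whether or not there are normalizable zero modes.

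For $\mathsf s=\Pi_\dn$, we use $e^{-t(H+B)}=e^{-2Bt}e^{-t(H-B)}$. The bound on the first term of (\ref{duhamel}) then gains a factor $e^{-2Bt}$, so this term contributes $O(m^2)$. The last term gives the trace of a positive operator, and we obtain
\begin{equation}
\mu_E=k-2\,\|T_m\mc R^{1/2}\|_{\rm HS}^2+O(m^2),\qquad
\mc R=\frac{m^2}{h_-+m^2},\qquad T_m=\frac1{H+B+m^2}\,\Pi_\dn U .
\label{split}
\end{equation}
The Hilbert--Schmidt norm is finite by the bound just proved. At unit mass that bound gives $\|T_1(h_-+1)^{-1/2}\|_{\rm HS}\leq C$.

\subsection{Reduction to the zero energy solutions}

Introduce the quadratic form
\begin{equation}
\mc E(v)=\|\mc R^{-1/2}v\|^2=\|v\|^2+m^{-2}\|Dv\|^2 .
\end{equation}
Let $\theta(w)$ be a cutoff equal to 1 for $|w|<1/m$ and to 0 for $|w|>2/m$, with gradient $O(m)$. Both $\|D(\theta v)\|_{1/2}^2$ and $\|(1-\theta)v\|_{-1/2}^2$ are at most $Cm\,\mc E(v)$. Applying (\ref{apriori}) to $\theta v$, we find
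\begin{equation}
\|(1-V\ell)v\|_{-1/2}^2\leq Cm\,\mc E(v).
\label{low}
\end{equation}
Thus all near-zero modes are locally combinations of the $v_\eta$.

We use this in (\ref{split}). Let $\Theta$ be the spectral projector of $h_-$ on $[0,1]$. Since $\mc R(1-\Theta)\leq2m^2(h_-+1)^{-1}$, and $T_m$ is a bounded operator times $T_1$, the modes above 1 contribute $O(m^2)$. For the remaining modes write
\begin{equation}
T_m\mc R^{1/2}\Theta=T_mV\ell\,\mc R^{1/2}\Theta+T_mX,\qquad X=(1-V\ell)\mc R^{1/2}\Theta .
\label{two}
\end{equation}
By (\ref{low}), the operator norm of $\br x^{-1}X$ is $O(m^{1/2})$. The trace norm of $\br x^{-7}X$ is bounded, because $V\ell$ has rank $k$ and
\begin{equation}
\br x^{-7}\Theta=\big(\br x^{-7}e^{-h_-}\br x^3\big)\big(\br x^{-3}e^{-h_-}\big)\,e^{2h_-}\Theta ,
\end{equation}
where the first two factors are Hilbert--Schmidt by (\ref{gauss}). Hence
\begin{equation}
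\|T_mX\|^2_{\rm HS}\leq C\|\br x^{-4}X\|^2_{\rm HS}\leq C\|\br x^{-1}X\|\,\|\br x^{-7}X\|_{\rm tr}=O(m^{1/2}).
\end{equation}
The first term in (\ref{two}) is bounded and has rank at most $k$, so the cross term is also $O(m^{1/2})$.

The spin down component of $h_-V=0$ reads $\Pi_\dn UV=-(H+B)V_\dn$, so $T_mV=-V_\dn+O(m^2)$ in $L^2$. We arrive at
\begin{equation}
\mu_E=k-2\tr(\mc N_\dn M)+O(m^{1/2}),\qquad M=\ell\,\mc R\,\ell^\dg .
\label{reduced}
\end{equation}

\subsection{Mass dependence}

It remains to compute the $k\times k$ matrix $M$. It obeys the variational principle
\begin{equation}
\eta^\dg M^{-1}\eta=\min\{\mc E(v):\ \ell(v)=\eta\},
\end{equation}
with minimizer $\mc R\ell^\dg M^{-1}\eta$. We take the trial spinor
\begin{equation}
u_\eta=\kappa(m|w|)\,v_\eta,\qquad \kappa(s)=sK_1(s),\qquad \kappa'(s)=-sK_0(s),
\end{equation}
where $K_0,K_1$ are modified Bessel functions. Since $|1-\kappa(s)|\leq Cs$ and $g\Psi\in L^2_{3/2}$, we have $\ell(u_\eta)=\eta+O(m)|\eta|$. Since $Dv_\eta=0$,
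\begin{equation}
\mc E(u_\eta)=\int d^4x\,\nu(m|w|)\,|v_\eta|^2,\qquad \nu(s)=s^2(K_0^2+K_1^2)=-s\,(sK_0K_1)' .
\end{equation}
Insert (\ref{gram}). The tail contributes $\mc T\,mK_0(m)K_1(m)$. The term $r$ contributes $\mc N_0+O(m^{1/2})$, because $|\nu(s)-1|\leq Cs^{1/2}$. With $\gamma$ denoting Euler's constant,
\begin{equation}
\mc E(u_\eta)=\eta^\dg\Big[\mc N_0+\mc T\ln\frac{2e^{-\gamma}}m+O(m^{1/2})\Big]\eta .
\label{trial}
\end{equation}

We must show that this is also the minimum, to the stated accuracy. Using $h_-v_\eta=0$ and $\kappa''+\kappa'/s=\kappa-2K_0$, we find
\begin{equation}
(1+m^{-2}h_-)\,u_\eta=2K_0(m|w|)\,(1+\mc D_r)v_\eta .
\end{equation}
By (\ref{dtail}) the $L^2_{1/2}$ norm of the right side is at most $C|\ln m|\,|\eta|$. Here the logarithm at $w=0$ is controlled by the two-dimensional Sobolev inequality. Let $u'$ be $u_\eta$ minus the minimizer with the same value of $\ell$. Then $\ell(u')=0$, and $u'$ is $\mc E$-orthogonal to the minimizer. By (\ref{low}),
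\begin{equation}
\mc E(u')=\br{(1+m^{-2}h_-)u_\eta,\,u'}\leq C|\ln m|\,|\eta|\;m^{1/2}\,\mc E(u')^{1/2}.
\end{equation}
So $\mc E(u_\eta)$ exceeds the minimum by $\mc E(u')=O(m\ln^2m)|\eta|^2$, and $M^{-1}$ equals the bracket in (\ref{trial}). Since $M\leq\ell\ell^\dg\leq C$, the error remains $O(m^{1/2})$ after inversion, for $m\leq1/C$.

To summarize: for every instanton and every $B>0$, as $m\to0$,
\begin{equation}
\boxed{\ \mu_E(m)=k-2\tr\Big[\mc N_\dn\Big(\mc N_0+\mc T\ln\frac{2e^{-\gamma}}m\Big)^{-1}\Big]+O(m^{1/2}),\ }
\label{main}
\end{equation}
where the mass independent matrices are given in (\ref{gram}) and (\ref{norms}). Thus $\mu_E$ is the total spin polarization of the $k$ solutions (\ref{sol}), orthonormalized in the region $|w|<2e^{-\gamma}/m$.

As $m\to0$, the inverse matrix in (\ref{main}) survives only on $\ker\mc T$, where $\mc N_0$ is the ordinary $L^2$ inner product. For an orthonormal basis $v^{(i)}$ of the normalizable zero modes,
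\begin{equation}
\lim_{m\to0}\mu_E=k-2\sum_{i=1}^{N_-}\|v^{(i)}_\dn\|^2 .
\label{chiral}
\end{equation}
Since $\mc N_\dn>0$, this equals $k$ if and only if the matrix in (\ref{count}) has full rank. In that case $\mc K^\pm_t(x,x)\to0$ as $t\to\infty$, so $m\sigma_3^E(x)\to0$ at each fixed $x$. The dipole moment spreads out as the quark becomes light, and the chiral limit must be taken after the volume integral.

\section{Single instanton}\label{single}

For one instanton of size $\rho$ at the origin, $Z=W=0$. We use $\rho$ as the unit of length and set $b=B\rho^2$ and $\eta=1$. Then
\begin{equation}
f=e_1^\dg Pe_1=e_2^\dg Pe_2=\frac1{1+x^2},\qquad \phi=g,\qquad \mc T=b,\qquad
|\omega|^2=\frac{g^2f}{\pi^2}\Big[\Big(f+\frac b2\Big)^2+f^2\Big].
\end{equation}
The integrals that we need reduce to
\begin{equation}
E(b)=\frac b4\int_0^\infty\frac{e^{-ba/2}}{1+a}\,da,\qquad 0<E<\tfrac12 .
\end{equation}
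Using $d^4x=\pi^2\,d|z|^2\,d|w|^2$ and integrating by parts in $|z|^2$, we find
\begin{equation}
\int_{|w|<R}d^4x\,|\omega|^2=1+b\ln R+o(1),\qquad \|\omega_\dn\|^2=\tfrac12-E,\qquad \|j\|^2=2bE .
\end{equation}
The correction term in (\ref{sol}) satisfies
\begin{equation}
\epsilon(b)\equiv\|d_1^\dg Gj\|^2=\br{\omega,d_1^\dg Gj}=\br{j,Gj}\leq E ,
\end{equation}
because $G\leq1/(2b)$. Thus $\mc N_0=1-\epsilon$, and restoring $\rho$,
\begin{equation}
\mu_E=1-\frac{2\,\mc N_\dn(b)}{1-\epsilon(b)+\xi}+O(\sqrt{m\rho}),\qquad \xi\equiv B\rho^2\ln\frac{2e^{-\gamma}}{m\rho}.
\label{bpst}
\end{equation}
For all $b$ we have the explicit bounds
\begin{equation}
0\leq\epsilon\leq E,\qquad \Big|\sqrt{\mc N_\dn}-\sqrt{\tfrac12-E}\,\Big|\leq\sqrt E .
\label{bounds}
\end{equation}
In the two limits below, error terms written as functions of $b$ have constants independent of $b$.

\subsection{Large instanton limit}

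Let $b\gg1$. The terms $\Psi g$ and $d_1^\dg Gj$ have norm at most 1, so $v=\frac b{2\pi}(Pe_1g,0)+O(1)$ in $L^2$. The spin flip element of $U$ is $[\nabla_1,\nabla_2^\dg]=8Pe_2fe_1^\dg P$. Hence
\begin{equation}
v_\dn=-G\,\Pi_\dn Uv=-Gu+O(1/b),\qquad u=\frac{4b}\pi\,Pe_2f^2g .
\end{equation}
Since $\delta_1g=0$, we have $\|d_0u\|=O(\sqrt b)$. The spectral theorem for $G=(d_0^\dg d_0+2b)^{-1}$ then gives $\|Gu-u/(2b)\|\leq b^{-3/2}\|d_0u\|=O(1/b)$. Also
\begin{equation}
\Big\|\frac u{2b}\Big\|^2=\int_0^\infty\frac{e^{-ba/2}}{(1+a)^4}\,da=\frac2b+O(b^{-2}).
\end{equation}
Therefore $\mc N_\dn=2/b+O(b^{-3/2})$, and
\begin{equation}
\lim_{m\to0}\,(1-\mu_E)\ln\frac1{m\rho}=\frac4{(B\rho^2)^2}\Big[1+O(b^{-1/2})\Big].
\end{equation}
The leading value $\mu_E=1$ agrees with the constant field result of \cite{bdk}, taken per unit of topological charge. The logarithmic correction comes from the spin flip components of the instanton field, which that model omits.

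\subsection{Small instanton limit}

For $b\ll1$ we have $E=O(b\ln(1/b))$, so (\ref{bounds}) gives $\epsilon\to0$ and $2\mc N_\dn\to1$. The constant in the error term of (\ref{bpst}) grows at most as a power of $1/b$. Hence there is a fixed exponent $n_0$ such that, uniformly for $m\rho\leq b^{n_0}$,
\begin{equation}
\mu_E=\frac\xi{1+\xi}+O\Big(\sqrt{b\ln(1/b)}\Big).
\label{cross}
\end{equation}
In particular this holds as $b\to0$ at any fixed $\xi>0$.

The solution has an unpolarized core of weight 1, which is the 't~Hooft mode, and a fully polarized tail of weight $\xi$. The dipole moment is the fraction of the weight in the tail. It is linear in $B$ for $\xi\ll1$ and saturates for $\xi\gg1$. Saturation therefore sets in at $B\rho^2\sim1/\ln(1/m\rho)$, whereas the constant field model requires $B\rho^2\sim1$ \cite{bdk,bali}.

\section{Conclusions}

A constant magnetic field destroys the self-duality of an instanton background but preserves one of its holomorphic structures. This has allowed us to construct and count the zero energy solutions for all instantons on ${\bf R}^4$, at any field strength. Generically none is normalizable, and the anomaly is carried by the edge of the continuum. The same solutions determine the electric dipole moment of a light quark through (\ref{main}). Their tails are completely polarized, so the generic chiral limit is $\mu_E=k\,{\rm sgn}B$.

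These results concern a fixed self-dual gluon field in infinite volume. The matrices $\mc N_0$ and $\mc N_\dn$ involve the gapped Green function $G$; for $k=1$ we have bounded them and found the resulting asymptotics, but we have no closed form for them. In a finite box, or in an instanton ensemble, we expect the length $1/m$ to be replaced by the box size or by a screening length when these are shorter. The resulting logarithmic dependence on the longitudinal size could be tested on smooth lattice instantons such as those of \cite{buividovich}.

\begin{thebibliography}{99}
\bibitem{cme} D.~E.~Kharzeev, L.~D.~McLerran and H.~J.~Warringa, Nucl. Phys. A {\bf 803}, 227 (2008); K.~Fukushima, D.~E.~Kharzeev and H.~J.~Warringa, Phys. Rev. D {\bf 78}, 074033 (2008).
\bibitem{buividovich} P.~V.~Buividovich, M.~N.~Chernodub, E.~V.~Luschevskaya and M.~I.~Polikarpov, ``Quark electric dipole moment induced by magnetic field,'' arXiv:0909.2350.
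\bibitem{bali} G.~S.~Bali, F.~Bruckmann, G.~Endr\H odi, Z.~Fodor, S.~D.~Katz and A.~Sch\"afer, ``Local CP-violation and electric charge separation by magnetic fields from lattice QCD,'' arXiv:1401.4141.
\bibitem{bpst} A.~A.~Belavin, A.~M.~Polyakov, A.~S.~Schwartz and Yu.~S.~Tyupkin, Phys. Lett. B {\bf 59}, 85 (1975).
\bibitem{thooft} G.~'t~Hooft, Phys. Rev. D {\bf 14}, 3432 (1976).
\bibitem{bdk} G.~Ba\c sar, G.~V.~Dunne and D.~E.~Kharzeev, Phys. Rev. D {\bf 85}, 045026 (2012), arXiv:1112.0532.
\bibitem{kms} H.-Ch.~Kim, M.~Musakhanov and M.~Siddikov, ``Magnetic susceptibility of the QCD vacuum,'' arXiv:hep-ph/0411181.
\bibitem{ioffe} B.~L.~Ioffe, ``Zero mode solutions of quark Dirac equations in QCD as the sources of chirality violating condensates,'' arXiv:0906.0283.
\bibitem{adhm} M.~F.~Atiyah, N.~J.~Hitchin, V.~G.~Drinfeld and Yu.~I.~Manin, Phys. Lett. A {\bf 65}, 185 (1978).
\bibitem{donaldson} S.~K.~Donaldson, Commun. Math. Phys. {\bf 93}, 453 (1984).
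\bibitem{dk} S.~K.~Donaldson and P.~B.~Kronheimer, {\it The Geometry of Four-Manifolds} (Oxford, 1990), Chap.~3.
\bibitem{gms} V.~P.~Gusynin, V.~A.~Miransky and I.~A.~Shovkovy, Nucl. Phys. B {\bf 462}, 249 (1996).
\bibitem{ac} Y.~Aharonov and A.~Casher, Phys. Rev. A {\bf 19}, 2461 (1979).
\bibitem{kiskis} J.~Kiskis, Phys. Rev. D {\bf 15}, 2329 (1977).
\bibitem{kovarik} H.~Kova\v r\'\i k, ``Spectral properties and time decay of the wave functions of Pauli and Dirac operators in dimension two,'' arXiv:2103.08262.
\bibitem{sw} E.~M.~Stein and G.~Weiss, J. Math. Mech. {\bf 7}, 503 (1958).
\bibitem{osborn} H.~Osborn, Nucl. Phys. B {\bf 140}, 45 (1978); E.~Corrigan, D.~B.~Fairlie, S.~Templeton and P.~Goddard, Nucl. Phys. B {\bf 140}, 31 (1978).
\bibitem{ct} J.~M.~Combes and L.~Thomas, Commun. Math. Phys. {\bf 34}, 251 (1973).
\bibitem{kalman} R.~E.~Kalman, J. SIAM Control A {\bf 1}, 152 (1963).
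\bibitem{ny} H.~Nakajima and K.~Yoshioka, ``Lectures on instanton counting,'' arXiv:math/0311058.
\bibitem{davies} E.~B.~Davies, {\it Heat Kernels and Spectral Theory} (Cambridge, 1989).
\bibitem{bcl} L.~S.~Brown, R.~D.~Carlitz and C.~Lee, Phys. Rev. D {\bf 16}, 417 (1977).
\end{thebibliography}

\end{document}
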